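\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\invlim}{\varprojlim}
\newcommand{\dirlim}{\varinjlim}

\title[Coadjoint and Gelfand-Zeitlin orbits]{Coadjoint and Gelfand-Zeitlin
Orbits of Direct Limit Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 37J35, 53D17, 17B65}

\begin{document}

\begin{abstract}
Colarusso and Lau proved that the coadjoint orbits of a direct limit of complex
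algebraic groups are weak symplectic leaves, and that strongly regular
Gelfand-Zeitlin orbits are irreducible Lagrangian ind-subvarieties of coadjoint
orbits of $GL(\infty)$.  We give short proofs of both theorems from textbook
facts.  The main step is to view the product of $GL(n,\C)$ with a centralizer in
$GL(n+1,\C)$ as a free orbit of a two-sided action.  This replaces every use of
the finite-dimensional theory of Kostant and Wallach.
\end{abstract}

\maketitle

\section{Introduction}

Coadjoint orbits are the basic symplectic manifolds of Lie theory, and
Gelfand-Zeitlin systems are a source of explicit Lagrangian submanifolds in
them.  Kostant and Wallach \cite{KW} developed the theory of these systems for
$\fgl(n,\C)$.  Colarusso and Lau \cite{CL} extended the symplectic structure to
direct limit groups and the Lagrangian submanifolds to $GL(\infty)$.  The purpose
of this paper is to simplify the proofs of their two main results, Theorems 1.1
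and 1.2 of \cite{CL}.  The first concerns an arbitrary direct limit group.

\begin{thm}[Theorem \ref{thm:leaves}]\label{thm:A}
Let $G=\dirlim G_n$ be a direct limit of complex affine algebraic groups, with
Lie algebra $\fg$.  Every coadjoint orbit is an immersed weak symplectic
ind-subvariety of $\fg^*$.  Its tangent spaces are the fibres of the
characteristic distribution, and its symplectic form is the one induced by the
Lie-Poisson bracket.  The coadjoint orbits are therefore the leaves of a weak
symplectic foliation of $\fg^*$.
\end{thm}

For $G=GL(\infty)$, the dual $\fg^*$ is the space $M(\infty)$ of all infinite
complex matrices.  Write $X_n$ for the upper left $n\times n$ corner of
$X\in M(\infty)$.  The Hamiltonian flows of the functions
$f_{nj}(X)=\tr(X_n^j)$, $1\le j\le n$, generate an action of an abelian group
$A(\infty)$.  A matrix is \emph{strongly regular} if the differentials of all the
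$f_{nj}$ are linearly independent there.  The principal result of \cite{CL} is
the following.

\begin{thm}[Theorem \ref{thm:Lagrangian}]\label{thm:B}
The $A(\infty)$-orbit of a strongly regular matrix $X\in M(\infty)$ is an
irreducible Lagrangian ind-subvariety of $GL(\infty)\cdot X$.
\end{thm}

In \cite{CL}, both theorems are lifted from finite dimensions along the
projections $G_n\cdot\lambda\to G_n\cdot(\lambda|_{\fg_n})$.  For Theorem
\ref{thm:B}, the substantial work is imported from \cite{KW}: the construction of
the action, the equivalent characterizations of strong regularity, the
finite-dimensional Lagrangian theorem, and \cite[Theorem 3.12]{KW}, which
identifies the strongly regular orbits of this holomorphic action with
irreducible components of algebraic level sets.  Smooth base change and a
criterion for lifting Lagrangian subvarieties then complete the argument.  We
know of no other proof of Theorem \ref{thm:B}.

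Our proof uses none of these steps.  Let $Z_n$ be the centralizer of $X_n$ in
$G_n=GL(n,\C)$.  Strong regularity gives $G_n\cap Z_{n+1}=\{1\}$, so
$G_nZ_{n+1}$ is a free orbit of $G_n\times Z_{n+1}$ acting on $G_{n+1}$ from the
two sides.  Orbits of algebraic groups are locally closed.  By induction,
multiplication embeds $Z_1\times\cdots\times Z_n$ in $G_n$, and this shows that
$A(\infty)\cdot X$ is an irreducible ind-subvariety.  The differential of the
same embedding gives its tangent spaces and shows that all of its points are
strongly regular.  A dimension count finishes the proof.

The description of a strongly regular orbit in $\fgl(n,\C)$ as a product of
centralizers is due to Kostant and Wallach \cite[Theorem 3.14]{KW}; see
\cite{BP,Col} for other constructions and extensions.  The products
$Z_1\cdots Z_n$ and the trivial intersection of consecutive centralizers also
occur in \cite[Section 5.2]{CL}, and the final dimension count is the usual one
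for integrable systems.  Our contribution is to prove the product description
first, inside the group and by the two-sided action, and to deduce the rest from
it.  For Theorem \ref{thm:A} we claim no new idea.  We observe that the classical
Kirillov-Kostant-Souriau argument applies directly to $G\cdot\lambda$, so that
there are no forms to pull back and glue.  The same pointwise definition of the
form is used for weak Poisson manifolds in \cite[Section 2.2]{NST}.

Section \ref{s:defs} contains the definitions and the three textbook facts that
we use.  Theorem \ref{thm:A} is proved in Section \ref{s:leaves}, and Theorem
\ref{thm:B} in Section \ref{s:GZ}.

\bigskip

\noindent
{\bf Notation.} Varieties are defined over $\C$.  An \emph{embedding} is an
isomorphism onto a locally closed subvariety.  The stabilizer of a point $v$ in a
group $H$ is written $H^v$.

\section{Provarieties and Ind-varieties}\label{s:defs}

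\subsection{The Poisson provariety $\fg^*$}

Let $G=\bigcup_n G_n$, where each $G_n$ is an affine algebraic group and a closed
subgroup of $G_{n+1}$.  Put $\fg_n=\Lie G_n$ and $\fg=\bigcup_n\fg_n$.  The dual
$\fg^*=\invlim\fg_n^*$ carries the inverse limit topology, and a function on it
is regular if it is locally pulled back from a regular function on an open subset
of some $\fg_k^*$.  A point derivation at $\mu$ is freely determined by its
restriction to the space $\fg$ of linear functions.  Thus $T_\mu\fg^*=\fg^*$, and
differentials $df_\mu$ lie in $\fg$.  The Lie-Poisson structure is
$$
\{f,h\}(\mu)=\pi_\mu(df_\mu,dh_\mu),\qquad \pi_\mu(x,y)=\mu([x,y]).
$$
The Poisson axioms hold because any three germs come from a single $\fg_k^*$.

Write $g\cdot\mu$ and $x\cdot\mu=-\mu([x,\,\cdot\,])$ for the coadjoint actions
of $G$ and $\fg$.  The anchor map $\widetilde\pi_\mu(x)=\pi_\mu(x,\,\cdot\,)$ and
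the Hamiltonian vector fields $\xi_f=\{f,\,\cdot\,\}$ are then given by
\begin{equation}\label{eq:anchor}
\widetilde\pi_\mu(x)=-x\cdot\mu,\qquad (\xi_f)_\mu=-df_\mu\cdot\mu .
\end{equation}
The \emph{characteristic distribution} is the image of the anchor map, so its
fibre at $\mu$ is $\fg\cdot\mu$.

\subsection{Ind-varieties}

We follow the conventions of \cite{CL}.  An \emph{ind-variety} is a union
$V=\bigcup_n V_n$ of varieties along embeddings $V_n\subseteq V_{n+1}$, with the
direct limit topology and tangent spaces $T_vV=\bigcup_n T_vV_n$.  It is
irreducible if every $V_n$ is.  A subset $W$ is an \emph{ind-subvariety} if each
$W\cap V_n$ is locally closed in $V_n$.  A map $V\to\fg^*$ is a morphism if all
the maps $V_n\to\fg_k^*$ are, and an \emph{immersion} if moreover its
differentials are injective.

Suppose the $V_n$ are smooth.  A \emph{weak symplectic form} on $V$ is a family
of alternating forms on the spaces $T_vV$, each with zero radical, that restricts
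to a closed regular $2$-form on every $V_n$.  (In \cite{CL} the induced map
$T_vV\to(T_vV)^*$ is also required to be a morphism.  This is automatic, because
it is linear.)  An ind-subvariety $W$ is \emph{Lagrangian} if
$T_wW=(T_wW)^\perp$ for all $w\in W$.

\subsection{Standard facts}

\begin{enumerate}
\item[(F1)] If a complex affine algebraic group $H$ acts algebraically on a
variety $V$ and $v\in V$, then $H/H^v\to V$ is an embedding.  Its image
$H\cdot v$ is smooth, with tangent space $(\Lie H)\cdot v$ at $v$
\cite[1.8 and 6.7]{Bo}.
\item[(F2)] If $x$ is an $n\times n$ matrix and $x^0,\dots,x^{n-1}$ are linearly
independent, then these powers span the centralizer of $x$
\cite[Sections 3.2.4 and 3.3]{HJ}.
\item[(F3)] The exponential map of a connected abelian Lie group is surjective,
since its image is an open subgroup.
\end{enumerate}

\section{Symplectic Foliation of $\fg^*$}\label{s:leaves}

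\begin{thm}\label{thm:leaves}
Let $\lambda\in\fg^*$, and put $O=G\cdot\lambda$ and $O_n=G_n\cdot\lambda$.
\begin{enumerate}
\item The smooth varieties $O_n=G_n/G_n^\lambda$ make $O$ an ind-variety, which
is irreducible if the $G_n$ are connected.  The inclusion $O\to\fg^*$ is an
immersion, and it identifies $T_\mu O$ with $\fg\cdot\mu$ for every $\mu\in O$.
\item There is a weak symplectic form $\omega$ on $O$ given by
\begin{equation}\label{eq:form}
\omega_\mu(x\cdot\mu,\,y\cdot\mu)=\mu([x,y]).
\end{equation}
It is compatible with the Poisson structure:
$\omega_\mu(\widetilde\pi_\mu x,\widetilde\pi_\mu y)=\pi_\mu(x,y)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $n$.  The stabilizers in $G_n$ of the restrictions $\lambda|_{\fg_k}$,
$k\ge n$, form a descending chain of closed subgroups with intersection
$G_n^\lambda$.  They therefore equal $G_n^\lambda$ for large $k$.  By (F1), the
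map $O_n=G_n/G_n^\lambda\to\fg_k^*$ is an embedding for large $k$, and hence a
morphism for all $k$.  Its differentials identify $T_\mu O_n$ with
$\fg_n\cdot\mu\subseteq\fg^*$.  Applying (F1) to the action of $G_n$ on $O_{n+1}$
shows that $O_n\to O_{n+1}$ is an embedding.  If $G_n$ is connected, then $O_n$
is irreducible.  This proves (1).  Another choice of $\lambda$ in $O$ changes
only finitely many of the $O_n$.

(2) Since
$$
\mu([x,y])=(y\cdot\mu)(x)=-(x\cdot\mu)(y),
$$
Equation \eqref{eq:form} gives a well-defined alternating form, and
\begin{equation}\label{eq:moment}
\omega_\mu(x\cdot\mu,\,v)=v(x)\qquad\text{for }x\in\fg,\ v\in T_\mu O.
\end{equation}
A vector $v$ in the radical is thus the zero functional on $\fg$.  Compatibility
follows from \eqref{eq:anchor}.

Now restrict $\omega$ to $O_n$.  The vector fields $\eta_x(\mu)=x\cdot\mu$,
$x\in\fg_n$, span every tangent space, and the functions $\omega(\eta_x,\eta_y)$
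are regular.  Hence $\omega$ is regular.  It is $G_n$-invariant by
\eqref{eq:form}, so its Lie derivatives $L_{\eta_x}\omega$ vanish.  By
\eqref{eq:moment}, $\omega(\eta_x,\,\cdot\,)$ is the differential of the function
$\mu\mapsto\mu(x)$.  Cartan's formula gives
$$
(d\omega)(\eta_x,\,\cdot\,,\,\cdot\,)
=L_{\eta_x}\omega-d\big(\omega(\eta_x,\,\cdot\,)\big)=0,
$$
and so $d\omega=0$.
\end{proof}

The form \eqref{eq:form} is the one denoted $\omega_\infty$ in \cite{CL}.

\section{The Gelfand-Zeitlin System on $M(\infty)$}\label{s:GZ}

\subsection{The group $A(\infty)$}

From now on, $G_n=GL(n,\C)$.  We extend elements of $\fg_n$ to infinite matrices
by zeros, and elements of $G_n$ by the identity.  The pairing $\tr(Xu)$
identifies $M(\infty)$ with $\fg^*$, and the coadjoint actions become
$g\cdot X=gXg^{-1}$ and $u\cdot X=[u,X]$.  Taking corners is equivariant:
\begin{equation}\label{eq:equiv}
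(g\cdot X)_n=g\cdot X_n\qquad\text{for }g\in G_n.
\end{equation}

\begin{lem}\label{l:corner}
Let $X\in M(\infty)$, and let $z_i\in G_i$ commute with $X_i$ for
$1\le i\le n$.  Put $h_0=1$, $h_i=z_1\cdots z_i$ and $Y=h_n\cdot X$.  Then
$Y_i=h_{i-1}\cdot X_i$ for $1\le i\le n$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv}, $Y_n=h_n\cdot X_n=h_{n-1}\cdot X_n$.  Taking the next corner
gives $Y_{n-1}=h_{n-1}\cdot X_{n-1}=h_{n-2}\cdot X_{n-1}$, and so on.
\end{proof}

The differential of $f_{ij}(X)=\tr(X_i^j)$ at $X$ is $jX_i^{j-1}$, where $X_i^0$
means the identity matrix of $\fg_i$.  Let $\fa(\infty)$ be the span of the
vector fields $\xi_{f_{ij}}$, $1\le j\le i$.  Let $A(\infty)$ be the additive
group of finitely supported families $t=(t_{ij})_{1\le j\le i}$ of complex
numbers.  As in \cite{KW,CL}, set
\begin{equation}\label{eq:action}
t\cdot X=\big(z_1(t,X)\,z_2(t,X)\cdots\big)\cdot X,\qquad
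z_i(t,X)=\exp\Big(\sum_{j=1}^i jt_{ij}X_i^{j-1}\Big).
\end{equation}
To see that this is an action, apply Lemma \ref{l:corner} with $z_i=z_i(t,X)$ and
$n$ large, so that $Y=t\cdot X$.  It gives
$$
z_i(s,Y)=h_{i-1}\,z_i(s,X)\,h_{i-1}^{-1}=h_{i-1}\,z_i(s+t,X)\,h_i^{-1}.
$$
The product over $i$ telescopes, and $s\cdot Y=(s+t)\cdot X$.  By
\eqref{eq:anchor}, the coordinate $t_{ij}$ generates the flow of
$-\xi_{f_{ij}}$, so the action integrates $\fa(\infty)$.

\subsection{Strongly regular orbits}

For $X\in M(\infty)$, put
$$
\fc_n(X)=\operatorname{span}\{X_n^0,\dots,X_n^{n-1}\}=\C[X_n],\qquad
\fl_n(X)=\fc_1(X)+\cdots+\fc_n(X).
$$
By the formula for $df_{ij}$, the matrix $X$ is strongly regular exactly when
\begin{equation}\label{eq:sreg}
\dim\fc_n(X)=n\text{ for all }n,\text{ and the sum }
\textstyle\sum_n\fc_n(X)\text{ is direct.}
\end{equation}

Fix a strongly regular $X$.  Write $O_n=G_n\cdot X$ and
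$\Lambda=A(\infty)\cdot X$, and let $Z_n$ be the centralizer of $X_n$ in $G_n$.
By (F2), $Z_n$ is the group of units of the algebra $\fc_n(X)$ of $n\times n$
matrices.  It is abelian and Zariski open in $\fc_n(X)$, so it is irreducible
with Lie algebra $\fc_n(X)$.  By (F3), $Z_n=\exp\fc_n(X)$.  Equation
\eqref{eq:action} now says that $\Lambda$ is the union of the images of the maps
$$
\varphi_n:Z_1\times\cdots\times Z_n\to O_n,\qquad
(z_1,\dots,z_n)\mapsto (z_1\cdots z_n)\cdot X.
$$
The next proposition is the key step.

\begin{prop}\label{p:embed}
The map $\varphi_n$ is an embedding with image $\Lambda\cap O_n$.
\end{prop}

\begin{proof}
Suppose $g\in G_n$ commutes with $X_{n+1}$.  By \eqref{eq:equiv}, it also
commutes with $X_n$.  The matrix $g-1\in\fg_n$ then lies in
$\fc_n(X)\cap\fc_{n+1}(X)$ by (F2), and so vanishes by \eqref{eq:sreg}.  Thus
\begin{equation}\label{eq:trivial}
G_n\cap Z_{n+1}=\{1\}\qquad\text{for all }n.
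\end{equation}
In particular, $X$ has trivial stabilizer in $G$, and the orbit map $G_n\to O_n$
is an isomorphism.

Let $G_n\times Z_{n+1}$ act on $G_{n+1}$ by $(g,z)\cdot a=gaz^{-1}$.  By
\eqref{eq:trivial}, the stabilizer of $1$ is trivial.  By (F1), the map
$(g,z)\mapsto gz^{-1}$ is an embedding, and hence so is multiplication
$G_n\times Z_{n+1}\to G_{n+1}$.  Induction on $n$, using the factorization
$$
(Z_1\times\cdots\times Z_n)\times Z_{n+1}\longrightarrow
G_n\times Z_{n+1}\longrightarrow G_{n+1},
$$
shows that multiplication embeds $Z_1\times\cdots\times Z_n$ in $G_n$.  So
$\varphi_n$ is an embedding.

Finally, suppose $\varphi_m(z_1,\dots,z_m)\in O_n$ with $m>n$.  Since $X$ has
trivial stabilizer, $z_1\cdots z_m\in G_n$.  Hence $z_m\in G_{m-1}$, and $z_m=1$
by \eqref{eq:trivial}.  Repeating this gives $z_i=1$ for all $i>n$, so the point
lies in the image of $\varphi_n$.
\end{proof}

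\begin{thm}\label{thm:Lagrangian}
Let $X\in M(\infty)$ be strongly regular, and let $\Lambda=A(\infty)\cdot X$.
\begin{enumerate}
\item $\Lambda$ is an irreducible ind-subvariety of $GL(\infty)\cdot X$, and
hence an immersed irreducible ind-subvariety of $M(\infty)$.
\item Every $Y\in\Lambda$ is strongly regular, and $T_Y\Lambda=\fa(\infty)_Y$.
\item $\Lambda$ is Lagrangian in $(GL(\infty)\cdot X,\,\omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{p:embed}, $\Lambda\cap O_n$ is locally closed in $O_n$
and isomorphic to the irreducible variety $Z_1\times\cdots\times Z_n$.  The last
assertion follows from Theorem \ref{thm:leaves}(1).

(2) For any large $n$, write $Y=\varphi_n(z_1,\dots,z_n)$ and
$h_i=z_1\cdots z_i$.  Replacing $z_i$ by $\exp(su)z_i$, with $u\in\fc_i(X)$ and
$s\in\C$, replaces $Y$ by $\exp(s\,h_{i-1}uh_{i-1}^{-1})\cdot Y$.  By Lemma
\ref{l:corner}, conjugation by $h_{i-1}$ is an isomorphism of $\fc_i(X)$ onto
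$\fc_i(Y)$.  Thus $\dim\fc_i(Y)=i$, and the differential of $\varphi_n$ is
identified with
$$
\fc_1(Y)\times\cdots\times\fc_n(Y)\to T_YO_n,\qquad
(u_1,\dots,u_n)\mapsto(u_1+\cdots+u_n)\cdot Y.
$$
By Proposition \ref{p:embed}, this map is injective with image
$T_Y(\Lambda\cap O_n)$.  Injectivity for all large $n$ shows that $Y$ satisfies
\eqref{eq:sreg}.  Taking the union of the images gives $T_Y\Lambda=\fl\cdot Y$,
where $\fl=\bigcup_n\fl_n(Y)$.  This is $\fa(\infty)_Y$ by \eqref{eq:anchor}.

(3) By \eqref{eq:form}, it suffices to show that $\fl$ is its own orthogonal in
$\fg$ with respect to $\pi_Y$.  For $u,v\in\fg_n$,
$$
\pi_Y(u,v)=\tr(Y_n[u,v])=\tr(u[v,Y_n]).
$$
The radical of $\pi_Y$ on $\fg_n$ is therefore the centralizer of $Y_n$, which is
$\fc_n(Y)$ by Part (2) and (F2).  In particular, $\fc_n(Y)$ is orthogonal to
$\fc_i(Y)$ for all $i\le n$, so $\fl$ is isotropic.  The subspace $\fl_n(Y)$ has
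dimension $\binom{n+1}{2}$ and contains the $n$-dimensional radical.  Its
orthogonal in $\fg_n$ thus has dimension
$$
n^2-\binom{n+1}{2}+n=\binom{n+1}{2},
$$
and must be $\fl_n(Y)$ itself.  An element of $\fg$ orthogonal to $\fl$ lies in
some $\fg_n$, and hence in $\fl_n(Y)\subseteq\fl$.
\end{proof}

\begin{rem}
The argument also reproves the finite-dimensional results on which \cite{CL}
relies for the geometry of the orbits.  If $X\in\fg_n$ satisfies \eqref{eq:sreg}
for the indices up to $n$, then $G_{n-1}\cap Z_n=\{1\}$, so $g\mapsto g\cdot X$
embeds $G_{n-1}$ in $\fg_n$.  The Gelfand-Zeitlin orbit
$(Z_1\cdots Z_{n-1})\cdot X$ is therefore locally closed and isomorphic to
$Z_1\times\cdots\times Z_{n-1}$.  Its tangent spaces $\fl_{n-1}(Y)\cdot Y$ are
isotropic of dimension $\binom n2=\frac12\dim G_n\cdot X$, so it is Lagrangian.
Compare \cite[Theorems 3.14 and 3.36]{KW}.
\end{rem}

\end{document}
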